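\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,lmodern,geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Self-similarity in exchange-driven growth]{A short proof of self-similarity for exchange-driven growth with product kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorems of Eichenberg and Schlichting on coarsening rates and self-similar behavior in the exchange-driven growth model with kernel $(kl)^\lambda$, $\lambda\in[0,2)$. After the usual time-change, Jensen's inequality for one fractional moment yields the decay of the number of clusters. Testing the equation with one explicit function then identifies the limit of the Laplace transform of the rescaled mass distribution. These two computations take the place of the weighted Nash inequality, the continuity estimates and the discrete-to-continuum limit in the original proof. They also rule out a Dirac mass at the origin for $\lambda\geq1$, as conjectured by Eichenberg and Schlichting.
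\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The exchange-driven growth model}
In exchange-driven growth, clusters change size by passing single monomers to each other. Let $c_k$ be the concentration of clusters of size $k\geq 1$, and let $c_0$ be the fraction of empty volume. If nonempty clusters of sizes $k$ and $l$ interact at rate $(kl)^\lambda$, the concentrations obey
\begin{equation}\label{EDG}\tag{EDG$_\lambda$}
\begin{cases}
\dot c_0=M_\lambda[c]\,c_1,\\
\dot c_1=M_\lambda[c]\,\bigl(-2c_1+2^\lambda c_2\bigr),\\
\dot c_k=M_\lambda[c]\,\bigl((k-1)^\lambda c_{k-1}-2k^\lambda c_k+(k+1)^\lambda c_{k+1}\bigr),\quad k\geq2,
\end{cases}
\end{equation}
where $M_\kappa[c]=\sum_{k\geq1}k^\kappa c_k$ for $\kappa\in\R$.

For general kernels, well-posedness is studied in \cite{Es,Sch,SG} and convergence to equilibrium in \cite{EV,Sch}. Derivations from particle systems are given in \cite{GJ,Kou}. For the product kernel, Ben-Naim and Krapivsky \cite{BK} found the growth laws and the self-similar profile by a scaling analysis, and Eichenberg and Schlichting \cite{ES} proved these predictions. Their proof, the only one we are aware of, derives decay and equicontinuity of the tail distribution from a weighted Nash inequality. It then identifies the limit by a theory of weak solutions built on the Bessel heat kernel. The purpose of this note is to obtain their two main theorems by direct computation.

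Throughout, $\lambda\in[0,2)$ and
\[
\gamma=2-\lambda,\qquad \alpha=\frac1\gamma,\qquad \eta=\alpha(3-2\lambda),\qquad m=\max(1,\lambda).
\]
For $\lambda\neq 3/2$ we also set $\beta=\alpha/\eta=(3-2\lambda)^{-1}$. The class of solutions is that of \cite[Definition 2.1]{ES}.

\begin{defn}[Solutions]\label{def:sol}
A solution to \eqref{EDG} on $[0,T)$ is a family of continuous functions $c_k\geq0$ such that $M_m[c]$ is locally bounded on $[0,T)$ and the equations hold in time-integrated form. The initial data are assumed to satisfy $\sum_{k\geq0}c_k(0)=1$, $M_1[c(0)]=\rho>0$ and $M_m[c(0)]<\infty$.
\end{defn}

The first theorem describes the mean size $\ell(t)=\rho/M_0[c(t)]$ of the nonempty clusters.

\begin{thm}[Coarsening rates]\label{thm:1}
Each initial datum has a unique maximal solution $c$, defined on an interval $[0,t^*)$. The following bounds hold for all $t\in[0,t^*)$, with positive constants depending only on $\lambda$, $\rho$, $M_0[c(0)]$ and $M_\lambda[c(0)]$.
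\begin{enumerate}
\item If $0\leq\lambda<3/2$, then $t^*=\infty$ and $C_1(1+t)^\beta\leq\ell(t)\leq C_2(1+t)^\beta$.
\item If $\lambda=3/2$, then $t^*=\infty$ and $K_1e^{C_1t}\leq\ell(t)\leq K_2e^{C_2t}$.
\item If $3/2<\lambda<2$, then $t^*<\infty$ and $C_1(t^*-t)^\beta\leq\ell(t)\leq C_2(t^*-t)^\beta$.
\end{enumerate}
\end{thm}

The second theorem concerns the shape of the size distribution. The profile found in \cite{BK} is
\[
g_\lambda(x)=\frac{\alpha^{2\alpha+1}}{\Gamma(\alpha+1)}\,x^{1-\lambda}e^{-\alpha^2x^\gamma},\qquad x>0 .
\]
The substitution $y=\alpha^2x^\gamma$ gives, for $\kappa\geq0$,
\begin{equation}\label{e:gamma}
x\,g_\lambda(x)\dd x=\frac{y^\alpha e^{-y}}{\Gamma(\alpha+1)}\dd y,
\qquad
J_\kappa:=\int_0^\infty x^\kappa g_\lambda\dd x=\alpha^{2\alpha(1-\kappa)}\frac{\Gamma(\alpha\kappa+1)}{\Gamma(\alpha+1)} .
\end{equation}
Given a scaling function $s(t)>0$, we compare $\rho g_\lambda$ with the empirical measure
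\[
\mu_c(t)=s(t)\sum_{k\geq1}c_k(t)\,\delta_{k/s(t)} .
\]

\begin{thm}[Self-similar behavior]\label{thm:2}
Let $c$ be a maximal solution and set
\[
s(t)=\begin{cases}
(\eta\rho J_\lambda\,t)^\beta,&0\leq\lambda<3/2,\\
Ke^{3\rho t/2},&\lambda=3/2,\\
\bigl(|\eta|\rho J_\lambda\,(t^*-t)\bigr)^\beta,&3/2<\lambda<2,
\end{cases}
\]
with a suitable constant $K>0$ depending on $c(0)$. Then
\[
\lim_{t\to t^*}\int f\dd\mu_c(t)=\rho\int_0^\infty f\,g_\lambda\dd x
\]
for every continuous $f\colon[0,\infty)\to\R$ such that $f(x)/(1+x)$ is bounded. In particular, $\ell(t)/s(t)\to1/J_0$.
\end{thm}

\begin{rem}
These statements contain \cite[Theorems 1.1 and 1.4]{ES}. There the test functions grow sublinearly and, for $\lambda\geq1$, vanish at $0$. It is conjectured in \cite[Remark 1.5]{ES} that the latter condition is unnecessary, and Theorem~\ref{thm:2} confirms this. For $\lambda=3/2$, the scaling function constructed in \cite[Section 4.2]{ES} also depends on the solution and is described up to a factor $e^{o(t)}$. The dependence cannot be avoided, since a shift in time changes $K$.
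\end{rem}

\subsection{Time-change and decay of moments}
As in \cite{BK,ES}, the substitution
\begin{equation}\label{e:tau}
\tau(t)=\int_0^tM_\lambda[c(t')]\dd t',\qquad c_k(t)=\rho\,u(\tau(t),k)\quad\text{for }k\geq1,
\end{equation}
leads to the linear Dirichlet problem
\begin{equation}\label{DP}\tag{DP}
\del_\tau u=\Delta(k^\lambda u)\quad\text{for }k\geq1,\qquad u(\tau,0)=0 .
\end{equation}
Here $\del^+f(k)=f(k+1)-f(k)$, $\del^-f(k)=f(k)-f(k-1)$ and $\Delta=\del^+-\del^-$. Solutions to \eqref{DP} are again required to be non-negative, with continuous components and locally bounded $m$-th moment. We abbreviate $M_\kappa(\tau)=M_\kappa[u(\tau,\cdot)]$. In accordance with \eqref{e:tau}, we always assume $M_1(0)=1$.

We write $a\lesssim b$, or $a=O(b)$, if $|a|\leq Cb$ with $C$ depending only on $\lambda$, and $a\sim b$ if $a/b\to1$. The first of our two main estimates controls the small clusters.

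\begin{prop}[Decay]\label{prop:decay}
Let $q=2\gamma/3$. Every global solution to \eqref{DP} satisfies, for $\tau>0$,
\begin{equation}\label{e:decay}
\int_\tau^\infty M_{-q}(\sigma)\dd\sigma\lesssim\tau^{1/3-\alpha}
\qquad\text{and}\qquad
M_0(\tau)\lesssim(1+\tau)^{-\alpha}.
\end{equation}
\end{prop}

The proof applies Jensen's inequality with the weights $k\,u(\tau,k)$. This device is used for moments of order greater than one in \cite[Section III.C]{BK}, and a version for the tail distribution appears in \cite[Section 2.4]{ES}. Our observation is that the differential inequality for a moment of order less than one already gives the sharp decay of $M_0$, which is obtained from the Nash inequality in \cite{ES}. Its dissipation term prevents concentration at the origin.

\subsection{Continuum equation and Laplace transform}
Test functions for \eqref{DP} evolve under the adjoint operator $Af(k)=k^\lambda\Delta f(k)$. The corresponding continuum equation $\del_r\psi=x^\lambda\del_x^2\psi$ is solved by
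\begin{equation}\label{e:psi}
\psi(r,x)=r^{-\alpha-1}\,x\,e^{-\alpha^2x^\gamma/r},
\end{equation}
which is a multiple of $x^\lambda$ times the scaling solution of \cite{BK}. Up to the factor $r^{-\alpha-1}$, the pairing of $\psi(r,\cdot)$ with $u(\tau,\cdot)$ is
\[
F(\tau,r)=\sum_{k\geq1}e^{-\alpha^2k^\gamma/r}\,k\,u(\tau,k).
\]
This is the Laplace transform of the mass distribution in the variable $\alpha^2k^\gamma$. Hence the time translates of $\psi$ suffice to identify the limit.

\begin{prop}[Laplace transform]\label{prop:laplace}
Every global solution to \eqref{DP} satisfies, for $\tau,r>0$,
\begin{equation}\label{e:laplace}
\Bigl|F(\tau,r)-\Bigl(\frac r{r+\tau}\Bigr)^{\alpha+1}F(0,r+\tau)\Bigr|\lesssim\frac1r\int_0^\tau M_0(\sigma)\dd\sigma .
\end{equation}
\end{prop}

The idea of testing with continuum solutions and bounding the defect by Taylor's formula comes from the replacement lemma in \cite[Section 3]{ES}. The choice \eqref{e:psi} makes the defect bounded uniformly in $k$, so that neither a boundary layer nor regularity theory is needed.

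The limit \eqref{e:gamma} has a familiar probabilistic meaning. The weights $k\,u(\tau,k)$ form the law of a size-biased birth-death chain, and such chains were used to study coarsening in \cite{JG}. Gamma limits for related chains in discrete time go back to Lamperti \cite{La}; see also \cite{Kl,Ke,DKW}. Laplace transforms are likewise a standard route to self-similarity for the solvable coagulation equations \cite{MP}. We do not use results from these works. Apart from basic analysis, we need only the continuity theorem \cite[Section XIII.1, Theorem 2]{Fe}: if the Laplace transforms of probability measures on $[0,\infty)$ converge pointwise on $(0,\infty)$ to the Laplace transform of a probability measure, then the measures converge weakly to that measure.

\subsection*{Outline}
Section~\ref{S.discrete} establishes well-posedness, Propositions~\ref{prop:decay} and~\ref{prop:laplace}, and the moment bounds that give Theorem~\ref{thm:1}. In Section~\ref{S.convergence} we let $\tau\to\infty$ in \eqref{e:laplace} and deduce Theorem~\ref{thm:2}.

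\section{Analysis of the discrete equation}\label{S.discrete}

\subsection{Test functions and well-posedness}
All comparisons between differences and derivatives rest on the following form of Taylor's formula.

\begin{lem}[Taylor expansion]\label{lem:taylor}
Let $f\in C^0([0,\infty))\cap C^3((0,\infty))$ satisfy $|f'''(x)|\leq Bx^{-a}$ with $0\leq a<3$. Then
\[
|\Delta f(k)-f''(k)|\leq\frac{B}{3-a}\,k^{-a}\qquad\text{for all }k\geq1 .
\]
If in addition $f'''$ is non-increasing, then $\Delta f(k)\leq f''(k)$.
\end{lem}

\begin{proof}
Both claims follow from
\[
\Delta f(k)-f''(k)=\frac12\int_0^1(1-y)^2\bigl(f'''(k+y)-f'''(k-y)\bigr)\dd y,
\]
because $k\pm y\geq k(1-y)$ bounds the modulus of the integrand by $2Bk^{-a}(1-y)^{2-a}$. For $k=1$, the identity is obtained from Taylor's formula with step $h<1$ by dominated convergence as $h\to1$.
\end{proof}

Next we justify summation by parts. We write $\langle f,u\rangle=\sum_{k\geq1}f(k)u(k)$.

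\begin{lem}[Weak formulation]\label{lem:weak}
Let $u$ solve \eqref{DP} on an interval containing $[0,\tau]$. Let $f(\sigma,k)$ be continuously differentiable in $\sigma\in[0,\tau]$, with $f(\sigma,0)=0$ and
\[
|\del_\sigma f|+|Af|+k\,|\del^-f|\leq Ck^m\qquad\text{for }k\geq1
\]
and some constant $C$. Then
\begin{equation}\label{e:weak}
\langle f(\tau),u(\tau)\rangle-\langle f(0),u(0)\rangle=\int_0^\tau\langle\del_\sigma f+Af,u\rangle\dd\sigma .
\end{equation}
\end{lem}

\begin{proof}
If $f$ vanishes for large $k$, this is a rearrangement of finite sums. In general, let $\chi_N(k)=\chi(k/N)$, where $\chi\in C_c^\infty(\R)$ equals $1$ near $0$. The quantities $k|\del^\pm\chi_N|$ and $k^2|\Delta\chi_N|$ are bounded uniformly in $k$ and $N$, and summing the bound on $\del^-f$ gives $|f|\leq Ck^m$. Since $\lambda<2$, the product rule
\[
\Delta(f\chi_N)=\chi_N\Delta f+f\Delta\chi_N+\del^+f\,\del^+\chi_N+\del^-f\,\del^-\chi_N
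\]
shows that $|A(f\chi_N)|\leq C'k^m$ uniformly in $N$. As $M_m$ is bounded on $[0,\tau]$, the identity for $f\chi_N$ passes to the limit by dominated convergence.
\end{proof}

The choices $f(k)=k$ and $f(k)=\min(k,1)$ give
\begin{equation}\label{e:conservation}
M_1(\tau)=1\qquad\text{and}\qquad M_0'(\tau)=-u(\tau,1)\leq0 .
\end{equation}
For $\lambda>1$, Lemma~\ref{lem:taylor} gives $Ak^\lambda=\lambda(\lambda-1)k^{2\lambda-2}+O(k^{2\lambda-3})$, and hence
\begin{equation}\label{e:Mlambda}
M_\lambda'=\lambda(\lambda-1)M_{2\lambda-2}+O(M_{2\lambda-3}) .
\end{equation}
Here and below, the moments that we differentiate are locally Lipschitz by \eqref{e:weak}, and their derivatives are taken almost everywhere.

\begin{lem}[Well-posedness]\label{lem:wp}
For $c(0)$ as in Definition~\ref{def:sol}, problem \eqref{DP} has a unique global solution with $u(0,k)=c_k(0)/\rho$ for $k\geq1$. Set
\begin{equation}\label{e:Theta}
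\Theta(\tau)=\int_0^\tau\frac{\dd\sigma}{\rho M_\lambda(\sigma)},\qquad t^*=\Theta(\infty).
\end{equation}
Then $c_k(\Theta(\tau))=\rho\,u(\tau,k)$ for $k\geq1$, together with $c_0=1-M_0[c]$, defines a solution to \eqref{EDG} on $[0,t^*)$. Every solution with the same initial data is a restriction of it.
\end{lem}

\begin{proof}
We use the classical construction of the minimal solution, cf.\ \cite{Fe40}. Let $u^N$ solve the equations \eqref{DP} for $1\leq k\leq N$ with the given initial values, where $u^N(\cdot,k)=0$ for $k>N$. The matrix of this finite system has non-negative off-diagonal entries, so its exponential preserves positivity. By Duhamel's formula, $0\leq u^N\leq u^{N+1}$, and $u^N\leq v$ for every solution $v$ to \eqref{DP} with the same initial data. Moreover,
\[
\frac{\dd}{\dd\tau}M_m[u^N]=\langle Ak^m,u^N\rangle-(N+1)^mN^\lambda u^N(\tau,N)\leq C M_m[u^N]
\]
with $C=C(\lambda)$. Hence $u^N$ increases to a limit $u$ with $M_m(\tau)\leq e^{C\tau}M_m(0)$, and $u$ satisfies the integrated equations. Any other solution $v$, local or global, satisfies $v\geq u$ and has the same first moment by \eqref{e:conservation}. Thus $v=u$ wherever $v$ is defined.

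Choose $k\geq1$ with $c_k(0)>0$. The inequalities $\del_\tau u\geq-2k^\lambda u$ and $\dot c_k\geq-2k^\lambda M_\lambda[c]c_k$ show that the $\lambda$-th moments of $u$ and of any solution $c$ are locally bounded away from zero. They are also locally bounded above. So the time-changes \eqref{e:tau} and \eqref{e:Theta} are locally bi-Lipschitz and may be substituted in the integrated equations. Together with \eqref{e:conservation}, this shows that the stated formulas define a solution. Conversely, \eqref{e:tau} turns any solution $c$ into a solution to \eqref{DP}, which must agree with $u$. Then $\dot\tau=\rho M_\lambda(\tau)$ almost everywhere, that is, $\Theta(\tau(t))=t$.
\end{proof}

\subsection{Decay: Proof of Proposition~\ref{prop:decay}}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
Let $p=\gamma/3\in(0,1)$, so that $p+q=\gamma$. The third derivative of $x^p$ is decreasing, so Lemma~\ref{lem:taylor} gives $Ak^p\leq-p(1-p)k^{-q}$, as well as $|Ak^p|\lesssim k^{-q}$. By Lemma~\ref{lem:weak},
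\begin{equation}\label{e:Mp}
M_p'\leq-p(1-p)M_{-q}.
\end{equation}
The weights $k\,u(\tau,k)$ sum to one, so Jensen's inequality yields
\[
M_{-q}=\sum_{k\geq1}\bigl(k^{p-1}\bigr)^{1+\frac\gamma{1-p}}\,k\,u\geq M_p^{1+\frac\gamma{1-p}} .
\]
Therefore $\bigl(M_p^{-\gamma/(1-p)}\bigr)'\geq\gamma p$, and $M_p(\tau)\lesssim\tau^{-\alpha(1-p)}=\tau^{1/3-\alpha}$. Integrating \eqref{e:Mp} over $(\tau,\infty)$ proves the first bound.

For the second, use $1\leq x+x^{-q}$ with $x=k\tau^{-\alpha}$ to get
\[
M_0(\sigma)\leq\tau^{-\alpha}+\tau^{2/3}M_{-q}(\sigma).
\]
Since $M_0$ is non-increasing, averaging over $\sigma\in[\tau,2\tau]$ gives $M_0(2\tau)\lesssim\tau^{-\alpha}$. For small times we use $M_0\leq M_1=1$.
\end{proof}

\subsection{Laplace transform: Proof of Proposition~\ref{prop:laplace}}

\begin{proof}[Proof of Proposition~\ref{prop:laplace}]
With $z=\alpha^2x^\gamma/r$, the derivatives of \eqref{e:psi} are
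\begin{align*}
\del_r\psi&=r^{-\alpha-2}\,x\,(z-\alpha-1)e^{-z},\\
\del_x\psi&=r^{-\alpha-1}(1-\gamma z)e^{-z},\\
\del_x^2\psi&=r^{-\alpha-2}\,x^{1-\lambda}(z-\alpha-1)e^{-z},\\
\del_x^3\psi&=r^{-\alpha-2}\,x^{-\lambda}\bigl((1-\lambda)(z-\alpha-1)+\gamma z(\alpha+2-z)\bigr)e^{-z}.
\end{align*}
Thus $\del_r\psi=x^\lambda\del_x^2\psi$ and $|\del_x^3\psi|\lesssim r^{-\alpha-2}x^{-\lambda}$. Lemma~\ref{lem:taylor} with $a=\lambda$ gives
\[
|A\psi-\del_r\psi|(r,k)\lesssim r^{-\alpha-2}\qquad\text{for all }k\geq1 .
\]
These formulas also show that $f(\sigma,k)=\psi(r+\tau-\sigma,k)$ satisfies the hypotheses of Lemma~\ref{lem:weak}. Hence
\[
\bigl|r^{-\alpha-1}F(\tau,r)-(r+\tau)^{-\alpha-1}F(0,r+\tau)\bigr|\lesssim r^{-\alpha-2}\int_0^\tau M_0(\sigma)\dd\sigma,
\]
and multiplication by $r^{\alpha+1}$ gives \eqref{e:laplace}.
\end{proof}

\subsection{Coarsening rates: Proof of Theorem~\ref{thm:1}}
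In this subsection, $a\asymp b$ means that $a/b$ lies between two positive constants depending only on $\lambda$, $\rho$, $M_0[c(0)]$ and $M_\lambda[c(0)]$.

\begin{lem}[Moment estimates]\label{lem:moments}
For $\kappa\in\{0,\lambda\}$ and all $\tau\geq0$ we have $M_\kappa(\tau)\asymp(1+\tau)^{\alpha(\kappa-1)}$.
\end{lem}

\begin{proof}
Suppose first that $\kappa\leq1$. The upper bound follows from \eqref{e:decay} and H\"older's inequality $M_\kappa\leq M_0^{1-\kappa}$. For the lower bound, put $R=2/M_0(0)$. Since $\sum_{k>R}u(0,k)\leq1/R$, we have $\sum_{k\leq R}u(0,k)\geq1/R$, and so
\[
F(0,2\tau)\geq R^{-1}e^{-\alpha^2R^\gamma/(2\tau)} .
\]
Take $r=\tau$ in \eqref{e:laplace}. By \eqref{e:decay}, the error tends to zero at a rate depending only on $\lambda$. Hence there is $\tau_1=\tau_1(\lambda,R)\geq1$ such that, for $\tau\geq\tau_1$,
\[
2^{-\alpha-2}R^{-1}\leq F(\tau,\tau)\leq M_\kappa(\tau)\sup_{x>0}x^{1-\kappa}e^{-\alpha^2x^\gamma/\tau}\lesssim\tau^{\alpha(1-\kappa)}M_\kappa(\tau).
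\]
For $\tau\leq\tau_1$ we use $M_\kappa(\tau)\geq M_0(\tau)\geq M_0(\tau_1)$ and the bound just proved for $M_0(\tau_1)$.

Now let $\kappa=\lambda>1$. H\"older's inequality gives $M_\lambda\geq M_0^{1-\lambda}$, and the lower bound follows from \eqref{e:decay}. By \eqref{e:Mlambda} and H\"older's inequality,
\[
M_\lambda'\lesssim M_{2\lambda-2}\leq M_0^{\gamma/\lambda}M_\lambda^{1-\gamma/\lambda}.
\]
Thus $\bigl(M_\lambda^{\gamma/\lambda}\bigr)'\lesssim(1+\tau)^{-1/\lambda}$, which integrates to $M_\lambda(\tau)\lesssim M_\lambda(0)+(1+\tau)^{\alpha(\lambda-1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
The maximal solution is given by Lemma~\ref{lem:wp}. Let $t=\Theta(\tau)$. Since $\alpha(\lambda-1)=1-\eta$, Lemma~\ref{lem:moments} shows that
\[
\ell(t)=\frac1{M_0(\tau)}\asymp(1+\tau)^\alpha\qquad\text{and}\qquad\Theta'(\tau)\asymp(1+\tau)^{\eta-1}.
\]
If $\lambda<3/2$, then $\eta>0$, so $t^*=\infty$ and $1+t\asymp(1+\tau)^\eta$. If $\lambda=3/2$, then $\eta=0$, so $t^*=\infty$ and $t\asymp\log(1+\tau)$ for $\tau>0$. If $\lambda>3/2$, then $\eta<0$, so $t^*<\infty$ and $t^*-t\asymp(1+\tau)^\eta$. Inserting these relations into the estimate for $\ell$ proves the three statements.
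\end{proof}

\section{Convergence to self-similarity}\label{S.convergence}

\subsection{Convergence of the empirical measure and moments}
For a global solution $u$ to \eqref{DP} and $\tau>0$, define
\[
\mu(\tau)=\tau^\alpha\sum_{k\geq1}u(\tau,k)\,\delta_{k\tau^{-\alpha}},
\qquad\text{so that}\qquad
\int x^\kappa\dd\mu(\tau)=\tau^{\alpha(1-\kappa)}M_\kappa(\tau).
\]

\begin{prop}[Weak convergence]\label{prop:weak}
If $f$ is continuous on $[0,\infty)$ and $f(x)/(1+x)$ is bounded, then
\begin{equation}\label{e:limit}
\lim_{\tau\to\infty}\int f\dd\mu(\tau)=\int_0^\infty f\,g_\lambda\dd x .
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: The mass distribution.}
Fix $\xi>0$ and take $r=\tau/\xi$ in \eqref{e:laplace}. As $\tau\to\infty$, the error vanishes because $M_0\to0$, and $F(0,r+\tau)\to1$ by dominated convergence. Hence
\[
\int e^{-\xi\alpha^2x^\gamma}\,x\dd\mu(\tau)=F(\tau,\tau/\xi)\longrightarrow(1+\xi)^{-\alpha-1}=\int_0^\infty e^{-\xi\alpha^2x^\gamma}\,x\,g_\lambda\dd x,
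\]
where the last equality follows from \eqref{e:gamma}. By the continuity theorem in the variable $y=\alpha^2x^\gamma$, the probability measures $x\,\mu(\tau)$ converge weakly to $x\,g_\lambda\dd x$.

For $\eps\in(0,1)$ let $h_\eps(x)=\min(1,x/\eps)$. For every $f$ as in the statement, the function $f(x)h_\eps(x)/x=f(x)/\max(x,\eps)$ is bounded and continuous. So \eqref{e:limit} holds for $fh_\eps$, and in particular for $h_\eps$.

\emph{Step 2: No concentration at the origin.}
Let $\theta\in(0,1)$ and $\sigma\in[\theta\tau,\tau]$. The monotonicity of $M_0$ and the inequality $1\leq h_\eps(x)+(\eps/x)^q$ give
\[
\theta^\alpha\int\dd\mu(\tau)\leq\int\dd\mu(\sigma)\leq\int h_\eps\dd\mu(\sigma)+\eps^q\,\tau^{\alpha+2/3}M_{-q}(\sigma).
\]
We average over $\sigma\in[\theta\tau,\tau]$ and apply Step~1 and \eqref{e:decay} to obtain
\[
\theta^\alpha\limsup_{\tau\to\infty}\int\dd\mu(\tau)\leq J_0+C(\lambda,\theta)\,\eps^q .
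\]
Letting first $\eps\to0$ and then $\theta\to1$ shows that $\limsup_{\tau\to\infty}\int\dd\mu(\tau)\leq J_0$. Subtracting \eqref{e:limit} for $h_\eps$, we find
\[
\limsup_{\tau\to\infty}\int(1-h_\eps)\dd\mu(\tau)\leq\int_0^\infty(1-h_\eps)g_\lambda\dd x\leq\int_0^\eps g_\lambda\dd x .
\]
The decomposition $f=fh_\eps+f(1-h_\eps)$ now yields
\[
\limsup_{\tau\to\infty}\Bigl|\int f\dd\mu(\tau)-\int_0^\infty f\,g_\lambda\dd x\Bigr|\leq2\sup_{[0,1]}|f|\int_0^\eps g_\lambda\dd x,
\]
and the right-hand side tends to zero with $\eps$.
\end{proof}

To undo the time-change we need the asymptotics of $M_\lambda$. For $\lambda>1$ we follow the idea in \cite[Section 4.1]{ES} of integrating the asymptotics of a lower moment.

\begin{cor}\label{cor:Mlambda}
As $\tau\to\infty$, we have $M_\lambda(\tau)\sim J_\lambda\tau^{\alpha(\lambda-1)}$.
\end{cor}

\begin{proof}
For $\lambda\leq1$, take $f(x)=x^\lambda$ in \eqref{e:limit}. Let $\lambda>1$. By Lemma~\ref{lem:moments}, $\int x^\lambda\dd\mu(\tau)$ is bounded for $\tau\geq1$. For $0\leq\kappa<\lambda$, the function $x^\kappa$ is therefore uniformly integrable, and Proposition~\ref{prop:weak} gives $M_\kappa\sim J_\kappa\tau^{\alpha(\kappa-1)}$. This applies to $\kappa=2\lambda-2$ and to $\kappa=\lambda-1$. In particular, $M_{2\lambda-3}\leq M_{\lambda-1}=o(M_{2\lambda-2})$, and \eqref{e:Mlambda} becomes
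\[
M_\lambda'(\tau)\sim\lambda(\lambda-1)J_{2\lambda-2}\,\tau^{\alpha(\lambda-1)-1}.
\]
Integration gives the claim, since $\gamma\lambda J_{2\lambda-2}=J_\lambda$ by \eqref{e:gamma}.
\end{proof}

\subsection{Self-similar behavior: Proof of Theorem~\ref{thm:2}}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
Let $t=\Theta(\tau)$, so that $t\to t^*$ corresponds to $\tau\to\infty$. We first show that $s(t)\sim\tau^\alpha$. Corollary~\ref{cor:Mlambda} gives $\Theta'(\tau)\sim\tau^{\eta-1}/(\rho J_\lambda)$, and hence
\[
t\sim\frac{\tau^\eta}{\eta\rho J_\lambda}\quad\text{if }\lambda<3/2,
\qquad
t^*-t\sim\frac{\tau^\eta}{|\eta|\rho J_\lambda}\quad\text{if }\lambda>3/2 .
\]
Since $\eta\beta=\alpha$, this settles the case $\lambda\neq3/2$.

If $\lambda=3/2$, then $\alpha=2$, and \eqref{e:Mlambda} and \eqref{e:decay} give $M_\lambda'=\frac34+O((1+\tau)^{-2})$. So $M_\lambda(\tau)-\frac34\tau$ is bounded, and $\Theta'(\tau)-\frac4{3\rho\tau}$ is integrable at infinity. Consequently $t-\frac4{3\rho}\log\tau$ converges to some $b\in\R$, and $\tau^2\sim Ke^{3\rho t/2}$ with $K=e^{-3\rho b/2}$.

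In all cases, $w=s(t)\tau^{-\alpha}$ tends to $1$, and
\[
\int f\dd\mu_c(t)=\rho\int w\,f(x/w)\dd\mu(\tau).
\]
By Proposition~\ref{prop:weak}, the finite measures $(1+x)\mu(\tau)$ converge weakly, so they are bounded and tight along any sequence $\tau\to\infty$. As $w\to1$, the functions $\bigl(wf(x/w)-f(x)\bigr)/(1+x)$ remain uniformly bounded and tend to zero locally uniformly on $[0,\infty)$. We may therefore replace $wf(x/w)$ by $f(x)$ in the limit, and \eqref{e:limit} proves the convergence. The choice $f=1$ gives $\rho\,s(t)/\ell(t)\to\rho J_0$, which is the last assertion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BK} E.~Ben-Naim and P.~L. Krapivsky. Exchange-driven growth. \emph{Phys. Rev. E}, 68:031104, 2003.

\bibitem{DKW} D.~Denisov, D.~Korshunov, and V.~Wachtel. At the edge of criticality: Markov chains with asymptotically zero drift. arXiv:1612.01592.

\bibitem{ES} C.~Eichenberg and A.~Schlichting. Self-similar behavior of the exchange-driven growth model with product kernel. \emph{Comm. Partial Differential Equations}, 46, 2021. arXiv:2005.11980.

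\bibitem{Es} E.~Esenturk. Mathematical theory of exchange-driven growth. \emph{Nonlinearity}, 31, 2018. arXiv:1710.08375.

\bibitem{EV} E.~Esenturk and J.~Vel\'azquez. Large time behavior of exchange-driven growth. arXiv:1904.11804.

\bibitem{Fe40} W.~Feller. On the integro-differential equations of purely discontinuous Markoff processes. \emph{Trans. Amer. Math. Soc.}, 48:488--515, 1940.

\bibitem{Fe} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications, Vol.~II}. Wiley, second edition, 1971.

\bibitem{GJ} S.~Grosskinsky and W.~Jatuviriyapornchai. Derivation of mean-field equations for stochastic particle systems. \emph{Stochastic Process. Appl.}, 129, 2019.

\bibitem{JG} W.~Jatuviriyapornchai and S.~Grosskinsky. Coarsening dynamics in condensing zero-range processes and size-biased birth death chains. \emph{J. Phys. A}, 49, 2016.

\bibitem{Ke} G.~Kersting. Asymptotic $\Gamma$-distribution for stochastic difference equations. \emph{Stochastic Process. Appl.}, 40:15--28, 1992.

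\bibitem{Kl} F.~C. Klebaner. Stochastic difference equations and generalized gamma distributions. \emph{Ann. Probab.}, 17:178--188, 1989.

\bibitem{Kou} A.~Koutsimpela. Mean-field limits in interacting particle systems with symmetric superlinear rates. arXiv:2509.19617.

\bibitem{La} J.~Lamperti. A new class of probability limit theorems. \emph{J. Math. Mech.}, 11:749--772, 1962.

\bibitem{MP} G.~Menon and R.~L. Pego. Approach to self-similarity in Smoluchowski's coagulation equations. \emph{Comm. Pure Appl. Math.}, 57:1197--1232, 2004.

\bibitem{Sch} A.~Schlichting. The exchange-driven growth model: basic properties and longtime behavior. \emph{J. Nonlinear Sci.}, 30, 2020. arXiv:1811.05954.

\bibitem{SG} S.~Si and A.~K. Giri. Existence and non-existence for exchange-driven growth model. \emph{Nonlinearity}, 38, 2025. arXiv:2411.14083.

\end{thebibliography}

\end{document}
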